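\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\NS}{\mathsf{GLP_{NS}}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\tran}{\mathsf{tran}}
\newcommand{\eucl}{\mathsf{eucl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}[1]{\mathrel{R_{#1}}}
\newcommand{\ov}{\overline}

\title{A short proof of cut elimination\\ for the nested sequent calculus of $\GLP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shamkanov's cut elimination theorem
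for the nested sequent calculus of Japaridze's provability logic $\GLP$.
A failed proof search yields a finite family of Hintikka sets. We show that any
such family can be extended, one formula at a time, to decide all the formulas
of a given proof with cuts. No admissible rules, auxiliary calculi or
completeness theorems are used. Beklemishev's reduction of $\GLP$ to $\J$
follows from the same extension lemma.
\end{abstract}

\section{Introduction}

Shamkanov \cite{Sh} introduced a nested sequent calculus $\NS$ for Japaridze's
polymodal provability logic $\GLP$ and proved the following theorem. The
calculus is recalled in Section~\ref{sec:calc}.

\begin{theorem}[Cut elimination]\label{thm:main}
For every nested sequent $\Gamma$, if $\NS+\cut\vdash\Gamma$, then
$\NS\vdash\Gamma$.
\end{theorem}

\paragraph{Previous work.}
To my knowledge, the proof in \cite{Sh} is the only one in the literature. It
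introduces annotated proofs and two generalized cut rules with side conditions
on paths. After eight admissibility and invertibility lemmas, it reduces cuts
to generalized cuts, pushes these deeper into the sequent, and removes the
sufficiently deep ones by a pigeonhole argument.

For the unimodal logic $\GL$, simpler proofs are known. There are semantic
proofs by Sambin and Valentini \cite{SV} and Avron \cite{Av}, proofs by
induction on a terminating search \cite{Br,GRS}, and a proof for nested
sequents by Maniwa and Kashima \cite{MK}. Sierra Miranda and Studer \cite{SS}
treat the bimodal logics $\mathsf{CS}$, $\mathsf{CSM}$ and $\mathsf{ER}$ using
non-wellfounded proofs. None of these results covers $\GLP$.

The semantic proof for $\GL$ turns a failed search into a countermodel on a
frame for the logic. This cannot work for $\GLP$. In a frame for $\GLP$,
$x\R1y$ implies $x\R0y$ and then $y\R0y$, which contradicts L\"ob's axiom.
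Complete semantics for $\GLP$ do exist \cite{Be,BG}, but they require
substantial constructions.

\paragraph{What is new.}
We prove Theorem~\ref{thm:main} as stated, for the same calculus and all nested
sequents, in three steps.
\begin{enumerate}
\item A sequent without a cut-free proof is refuted in a finite family of
Hintikka sets (Lemma~\ref{lem:search}).
\item The family can be made to decide any finite set of formulas
(Lemma~\ref{lem:ext} and Corollary~\ref{cor:ext}).
\item A family deciding all formulas of a proof with cuts cannot refute its
conclusion (Lemma~\ref{lem:sound}).
\end{enumerate}
Steps 1 and 3 are routine. The new ingredient is step 2, which rests on one
rule: \emph{declare $\Box_iB$ false wherever a witness for this is available,
and true everywhere else}. No derivation is ever transformed, so we do not even
need weakening, contraction or invertibility. Unlike \cite{Sh}, we give no cut
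reduction steps. The cut-free proof is instead produced by a search, which
provably terminates.

The plan of extending a partial valuation to a total one goes back to
Sch\"utte \cite{Sc}; see Lahav and Avron \cite{LA} for a general Kripke-style
version. Using the diagonal formula to obtain well-foundedness is standard for
$\GL$, and the lexicographic order in Lemma~\ref{lem:rank} is a variant of the
order in Shamkanov's pigeonhole argument. No result from these papers is
assumed.

\section{The calculus}\label{sec:calc}

Formulas are built from literals $p,\ov p$ and constants $\top,\bot$ by
$\wedge$, $\vee$, $\Box_i$ and $\Diamond_i$, for $i\in\mathbb N$. Negation
$A\mapsto\ov A$ is the involution given by the De Morgan laws, with
$\ov{\Box_iA}=\Diamond_i\ov A$. We write $A\to B$ for $\ov A\vee B$. Formulas
$\Box_iA$ and $\Diamond_iA$ are called \emph{boxes} and \emph{diamonds} of
\emph{index} $i$.

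A \emph{(nested) sequent} is a finite multiset of formulas and expressions
$[\Delta]_j$, where $\Delta$ is a sequent. We view it as a finite tree with a
multiset of formulas at each node. Each bracket $[\ ]_j$ gives an edge
$x\to_jy$ from a node to a child. As usual, $\Gamma\{\Delta\}$ is the result of
filling the hole of a context $\Gamma\{\ \}$ with $\Delta$.

The initial sequents of $\NS$ are $\Gamma\{p,\ov p\}$ and $\Gamma\{\top\}$.
Its rules are
\begin{gather*}
\wedge\ \frac{\Gamma\{A\}\quad\Gamma\{B\}}{\Gamma\{A\wedge B\}}
\qquad
\vee\ \frac{\Gamma\{A,B\}}{\Gamma\{A\vee B\}}
\qquad
\Box\ \frac{\Gamma\{[A,\Diamond_i\ov A]_i\}}{\Gamma\{\Box_iA\}}
\\[1ex]
\Diamond\ \frac{\Gamma\{\Diamond_iA,[A,\Delta]_j\}}
               {\Gamma\{\Diamond_iA,[\Delta]_j\}}\ (i\le j)
\qquad
\tran\ \frac{\Gamma\{\Diamond_iA,[\Diamond_iA,\Delta]_j\}}
            {\Gamma\{\Diamond_iA,[\Delta]_j\}}\ (i\le j)
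\\[1ex]
\eucl\ \frac{\Gamma\{\Diamond_iA,[\Diamond_iA,\Delta]_j\}}
            {\Gamma\{[\Diamond_iA,\Delta]_j\}}\ (i<j).
\end{gather*}
The rule $\cut$ infers $\Gamma\{\emptyset\}$ from $\Gamma\{A\}$ and
$\Gamma\{\ov A\}$.

\section{Hintikka families}\label{sec:fam}

Fix a finite set $\cF$ of formulas closed under subformulas and negation. The
letters $X,Y,Z$ denote subsets of $\cF$. Think of $X$ as a list of formulas
that are \emph{false} at some world. Write $X\R jY$ if
\begin{itemize}
\item[(R1)] whenever $i\le j$ and $\Diamond_iA\in X$, we have
$A,\Diamond_iA\in Y$;
\item[(R2)] whenever $i<j$ and $\Diamond_iA\in Y$, we have $\Diamond_iA\in X$.
\end{itemize}
A \emph{witness for $\Box_iA$ over $X$} is a set $Y$ with $X\R iY$ and
$A,\Diamond_i\ov A\in Y$. Here we do not require $\Box_iA\in X$.

\begin{definition}
A \emph{(Hintikka) family} is a set $\cH$ of subsets of $\cF$ such that, for
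every $X\in\cH$:
\begin{itemize}
\item[(H1)] $X$ contains neither $\top$ nor a pair $p,\ov p$;
\item[(H2)] if $A\wedge B\in X$, then $A\in X$ or $B\in X$, and if
$A\vee B\in X$, then $A,B\in X$;
\item[(H3)] every box in $X$ has a witness over $X$ that belongs to $\cH$.
\end{itemize}
A set $X$ \emph{decides} $A$ if $A\in X$ or $\ov A\in X$. A family decides a
formula, or a set of formulas, if each of its members decides each of these
formulas.

A \emph{refutation} of a sequent $\Gamma$ in $\cH$ is a map $h$ from the nodes
of $\Gamma$ to $\cH$ such that $h(x)$ contains all formulas at $x$, and
$h(x)\R jh(y)$ for every edge $x\to_jy$.
\end{definition}

\begin{lemma}\label{lem:search}
If all formulas of $\Gamma$ lie in $\cF$ and $\NS\nvdash\Gamma$, then $\Gamma$
has a refutation in some family.
\end{lemma}

\begin{proof}
We apply rules from conclusion to premise, which never leads outside $\cF$. A
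\emph{task} consists of a rule of $\NS$, its principal formula, and the place
where it acts: a node for $\wedge,\vee,\Box$, and an edge for
$\Diamond,\tran,\eucl$. Put $\Gamma_0=\Gamma$. Given an unprovable $\Gamma_n$,
consider the tasks that are applicable to it and have not yet been performed.
If there are none, stop. Otherwise perform one that has waited longest, and let
$\Gamma_{n+1}$ be an unprovable premise.

Nodes, edges, literals, constants and diamonds never disappear in this process.
Any other formula disappears from a node only through its own task. So an
applicable task stays applicable until it is performed. Only finitely many
tasks are waiting at each stage, so every task that ever becomes applicable is
performed.

For each node $x$ that appears, let $h(x)$ be the set of all formulas that
occur at $x$ at some stage. Let $\cH$ be the set of all the $h(x)$. For every
edge $x\to_jy$ we have $h(x)\R jh(y)$: the tasks for $\Diamond$ and $\tran$
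give (R1), and those for $\eucl$ give (R2). Condition (H1) holds because no
$\Gamma_n$ is initial. The tasks for $\wedge$ and $\vee$ give (H2). The task
for $\Box_iA$ at $x$ creates an edge $x\to_iy$ with
$A,\Diamond_i\ov A\in h(y)$, which gives (H3). Thus $\cH$ is a family, and the
restriction of $h$ to the nodes of $\Gamma$ is a refutation.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\Gamma$ has a proof in $\NS+\cut$ all of whose formulas lie in $\cF$, then
$\Gamma$ has no refutation in a family that decides $\cF$.
\end{lemma}

\begin{proof}
Let $\cH$ decide $\cF$. By (H1), no initial sequent has a refutation in $\cH$.
So it suffices to turn a refutation $h$ of the conclusion of an inference into
a refutation of one of its premises. For $\Box$, extend $h$ by sending the new
node to a witness given by (H3). In all other cases $h$ itself works. For
$\wedge$ and $\vee$ use (H2), for $\Diamond$ and $\tran$ use (R1), for $\eucl$
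use (R2), and for $\cut$ use that $\cH$ decides the cut formula.
\end{proof}

\section{The extension lemma}\label{sec:ext}

We need two simple observations.

\begin{lemma}\label{lem:rel}
Let $X\R jY$.
\begin{itemize}
\item[(a)] If $i\le j$, then $X\R iY$.
\item[(b)] If $i\le j$ and $Y\R iZ$, then $X\R iZ$.
\item[(c)] If $i<j$ and $X\R iZ$, then $Y\R iZ$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\le j$, the conditions defining $R_i$ are among those defining $R_j$.
This gives (a). Each of (R1) and (R2) defines a transitive relation, so (b)
follows from (a). In (c), the sets $X$ and $Y$ have the same diamonds of index
at most $i$, and the statement $X\R iZ$ depends on $X$ only through these
diamonds.
\end{proof}

Let $m$ bound the indices occurring in $\cF$. The \emph{rank} of $X$ is the
tuple $(d_0,\dots,d_m)$, where $d_k$ is the number of diamonds of index $k$ in
$X$. There are finitely many ranks. We order them lexicographically, comparing
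$d_0$ first.

\begin{lemma}\label{lem:rank}
Let $X,Y$ belong to a family, and let $Y$ be a witness over $X$ for a box
$\Box_jA\in X$. Then $Y$ has greater rank than $X$.
\end{lemma}

\begin{proof}
First, no member of the family contains both a formula and its negation. This
follows by induction on the formula. Use (H1) for literals and constants, and
(H2) for $\wedge$ and $\vee$. If a member contained $\Box_iB$ and
$\Diamond_i\ov B$, its witness for $\Box_iB$ would contain $B$ and, by (R1),
also $\ov B$.

Now $A\in Y$, so $\ov A\notin Y$, and hence $\Diamond_j\ov A\notin X$ by (R1).
But $\Diamond_j\ov A\in Y$, and by (R1) every diamond of index at most $j$ in
$X$ is also in $Y$. So $d_j$ increases, and no $d_k$ with $k<j$ decreases.
\end{proof}

A union of families is a family. So for each $\cC\subseteq\cF$ there is a
largest family that decides $\cC$. Call it $\cH_\cC$.

\begin{lemma}[Extension]\label{lem:ext}
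Let $A\in\cF$, and suppose that $\cH_\cC$ decides the immediate subformulas of
$A$. Then there is a map $X\mapsto X'$ from $\cH_\cC$ to $\cH_{\cC\cup\{A\}}$
such that $X\subseteq X'$ and, for all $j$, $X\R jY$ implies $X'\R jY'$.
\end{lemma}

\begin{proof}
Write $\cH=\cH_\cC$ and $\cH^+=\cH_{\cC\cup\{A\}}$. The statements for $A$ and
$\ov A$ are the same, so we may assume that $A$ is $\bot$, $p$, $B\wedge D$ or
$\Box_iB$. In each case $X'$ is obtained by adding $A$ or $\ov A$ to $X$.

\medskip\noindent\emph{The non-modal cases.}
For $A=\bot$, add $\bot$. For $A=p$, add $p$ if $\ov p\notin X$, and $\ov p$
otherwise. For $A=B\wedge D$, add $A$ if $B\in X$ or $D\in X$. Otherwise
$\ov B,\ov D\in X$, and we add $\ov A=\ov B\vee\ov D$. These choices preserve
(H1) and (H2). No diamond is added, so the map preserves every $R_j$, and hence
takes witnesses to witnesses. No box is added, so (H3) is preserved too. The
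sets $X'$ thus form a family deciding $\cC\cup\{A\}$, and so they belong to
$\cH^+$.

\medskip\noindent\emph{The case $A=\Box_iB$.}
For $X\in\cH$, put
\[
X'=\begin{cases}
X\cup\{\Box_iB\}&\text{if $\cH^+$ contains a witness for $\Box_iB$ over $X$,}\\
X\cup\{\Diamond_i\ov B\}&\text{otherwise.}
\end{cases}
\]
In the second case we call $X$ \emph{unwitnessed}.

\medskip\noindent\textbf{Claim.}
\emph{If $X,Y\in\cH$, $X\R jY$ and $Y'\in\cH^+$, then $X'\R jY'$.}

\smallskip
Since $X\R jY$, we only have to check (R1) and (R2) for the added diamond
$\Diamond_i\ov B$.

For (R1), let $i\le j$ and let $X$ be unwitnessed. By Lemma~\ref{lem:rel}(b),
$Y$ is unwitnessed too, so $Y'=Y\cup\{\Diamond_i\ov B\}$. By
Lemma~\ref{lem:rel}(a) we have $X\R iY$. Hence $X\R iY'$, because (R2) for
$R_i$ concerns only indices below $i$. If $B$ were in $Y$, then $Y'\in\cH^+$
would be a witness for $\Box_iB$ over $X$, which is impossible. Since $Y$
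decides $B$, we get $\ov B\in Y$. Thus $\ov B,\Diamond_i\ov B\in Y'$, as
required.

For (R2), let $i<j$ and let $Y$ be unwitnessed. By Lemma~\ref{lem:rel}(c), $X$
is unwitnessed too, so $\Diamond_i\ov B\in X'$. This proves the Claim.

\medskip
It remains to show that $X'\in\cH^+$ for every $X\in\cH$, since the Claim then
shows that every $R_j$ is preserved. We use downward induction on the rank of
$X$. The set $X'$ satisfies (H1) and (H2) and decides $\cC\cup\{A\}$. We check
that each box in $X'$ has a witness over $X'$ in $\cH^+$.
\begin{itemize}
\item A box that lies in $X$ has a witness $Y\in\cH$ over $X$. By
Lemma~\ref{lem:rank} and the induction hypothesis, $Y'\in\cH^+$. By the Claim,
$Y'$ is a witness for the same box over $X'$.
\item If $\Box_iB$ was added, it has a witness over $X$ in $\cH^+$ by
definition. This is also a witness over $X'$, because in this case $X$ and $X'$
have the same diamonds.
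\end{itemize}
So $\cH^+\cup\{X'\}$ is a family deciding $\cC\cup\{A\}$. Since $\cH^+$ is the
largest such family, $X'\in\cH^+$.
\end{proof}

\begin{corollary}\label{cor:ext}
A sequent that has a refutation in some family has one in a family that decides
$\cF$.
\end{corollary}

\begin{proof}
The given refutation is a refutation in $\cH_\emptyset$. Starting from
$\cC=\emptyset$, add the formulas of $\cF$ to $\cC$ one at a time, in order of
size. Composing the refutation with the maps from Lemma~\ref{lem:ext} gives a
refutation in $\cH_\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a proof of $\Gamma$ in $\NS+\cut$, and choose $\cF$ to contain all its
formulas. Suppose $\NS\nvdash\Gamma$. By Lemma~\ref{lem:search} and
Corollary~\ref{cor:ext}, $\Gamma$ has a refutation in a family that decides
$\cF$. This contradicts Lemma~\ref{lem:sound}.
\end{proof}

\begin{remark}
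The argument also gives an algorithm. Let $\NS+\cut\vdash\Gamma$. Run the
search of Lemma~\ref{lem:search}, but follow all premises, and close a branch
when it reaches an initial sequent. To extract a refutation, we used only that
no $\Gamma_n$ is initial. By Corollary~\ref{cor:ext} and Lemma~\ref{lem:sound},
$\Gamma$ has no refutation, so every branch closes. By K\"onig's lemma the
search terminates, and its result is a cut-free proof of $\Gamma$.
\end{remark}

\section{The reduction of $\GLP$ to $\J$}

The proof of Theorem~\ref{thm:main} is complete. In \cite{Sh}, that theorem is
applied to reprove Beklemishev's reduction of $\GLP$ to $\J$, by translating
proofs into a second nested calculus. We show that this application also
follows directly from Corollary~\ref{cor:ext}.

The logic $\GLP$ has the rules modus ponens and $A/\Box_iA$, and the following
axioms:
\begin{itemize}
\item[(i)] Boolean tautologies;
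\item[(ii)] $\Box_i(A\to B)\to(\Box_iA\to\Box_iB)$;
\item[(iii)] $\Box_i(\Box_iA\to A)\to\Box_iA$;
\item[(iv)] $\Diamond_iA\to\Box_j\Diamond_iA$ for $i<j$;
\item[(v)] $\Box_iA\to\Box_jA$ for $i\le j$.
\end{itemize}
Its sublogic $\J$ is obtained by replacing (v) with
\begin{itemize}
\item[(vi)] $\Box_iA\to\Box_j\Box_iA$ for $i\le j$;
\item[(vii)] $\Box_iA\to\Box_i\Box_jA$ for $i\le j$.
\end{itemize}

\begin{lemma}\label{lem:hilbert}
No theorem of $\GLP$ belongs to a member of a family.
\end{lemma}

\begin{proof}
Suppose that a theorem $A$ does. Enlarge $\cF$ to contain a Hilbert proof of
$A$; families remain families. By Corollary~\ref{cor:ext}, applied to the
sequent $A$, the formula $A$ belongs to a member of a family $\cH$ that decides
$\cF$. View $\cH$ as a Kripke model with the relations $R_i$, where $p$ is true
at $X$ iff $p\notin X$. By induction on formulas, using (H1)--(H3) and (R1),
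every formula in $X$ is false at $X$. Since $\cH$ decides $\cF$, a formula of
$\cF$ is false at $X$ exactly when it belongs to $X$.

Axioms (i) and (ii) are true throughout any Kripke model, and both rules
preserve this property. Axioms (iv) and (v) hold by Lemma~\ref{lem:rel}(c) and
(a). For an instance of (iii) in the proof, suppose that $\Box_iB\in\cF$ is
false at $X$. Then $\Box_iB\in X$, and $\Box_iB\to B$ is false at its witness.
So $\Box_i(\Box_iB\to B)$ is false at $X$. Hence $A$ is true throughout $\cH$,
a contradiction.
\end{proof}

Given a formula $A$, let $\cF$ be the set of subformulas of $A$ and $\ov A$,
and let $m$ be the largest index in $A$ (or $-1$ if there is none). Let $M$ be
the conjunction of all $\Box_iB\to\Box_jB$ with $\Box_iB\in\cF$ and
$i<j\le m$. Put $M^+=M\wedge\bigwedge_{k\le m}\Box_kM$.

\begin{theorem}[Beklemishev \cite{Be}, as formulated in \cite{Sh}]
$\GLP\vdash A$ if and only if $\J\vdash M^+\to A$.
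\end{theorem}

\begin{proof}
The implication from right to left holds because $\J\subseteq\GLP$ and
$\GLP\vdash M^+$. For the converse, let $\cH$ consist of the sets
$X_\Phi=\cF\setminus\Phi$, where $\Phi$ ranges over the maximal
$\J$-consistent sets containing $M^+$. If $\J\nvdash M^+\to A$, then $A$ lies
in some $X_\Phi$. So by Lemma~\ref{lem:hilbert} it suffices to show that $\cH$
is a family. Conditions (H1) and (H2) are clear.

For (H3), let $\Box_jB\in X_\Phi$. By (iii),
$\Box_j(\Box_jB\to B)\notin\Phi$. As in any normal modal logic, there is then a
maximal consistent set $\Psi\supseteq\{D:\Box_jD\in\Phi\}$ with
$\Box_jB\in\Psi$ and $B\notin\Psi$. The set $\Phi$ contains $\Box_jM$. It also
contains $\Box_j\Box_kM$ for each $k\le m$, by (vi) if $k\le j$ and by (vii) if
$k>j$. So $M^+\in\Psi$, and $X_\Psi$ is a member of $\cH$ containing $B$ and
$\Diamond_j\ov B$.

It remains to check $X_\Phi\R jX_\Psi$. If $i\le j$ and
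$\Diamond_iD\in X_\Phi$, then $\Box_i\ov D\in\Phi$. By $M$ and (vi), $\Phi$
contains $\Box_j\ov D$ and $\Box_j\Box_i\ov D$. So
$D,\Diamond_iD\in X_\Psi$, which is (R1). If $i<j$ and $\Diamond_iD\in\Phi$,
then $\Diamond_iD\in\Psi$ by (iv). This is the contrapositive of (R2).
\end{proof}

\end{document}
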